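\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Ko}{\mathbb{K}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\OY}{\mathcal{O}_Y}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[A Matrix Picture of Tails]{A Matrix Picture of Tails for
$\boldsymbol{C^*}$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Muhly and Tomforde on adding a tail to a
$C^*$-correspondence. We show that every coisometric representation of the
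enlarged correspondence $Y$ is given by explicit matrices whose entries come
from its restriction to the original correspondence $X$. The full corner $\OX$
of $\OY$ is then the upper left entry. The proof applies to arbitrary
correspondences and uses no uniqueness theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The algebras of Pimsner \cite{Pim} were originally attached to
$C^*$-correspondences with injective left action. Katsura \cite{Kat} defined
$\OX$ for an arbitrary correspondence $X$, and Muhly and Tomforde \cite{MT}
showed that the general case reduces to the injective one. Generalizing a
construction for graphs with sinks \cite[\S1]{BPRS}, they enlarged $X$ by a
``tail'' to obtain a correspondence $Y$ with injective left action. Their main
result \cite[Theorem~4.3]{MT} says that coisometric representations extend from
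$X$ to $Y$, that they restrict from $Y$ to $X$, and that $\OX$ is a full corner
of $\OY$. The construction has since been applied to topological quivers
\cite{MT2} and to $C^*$-envelopes of tensor algebras \cite{KKr}.

The proof in \cite{MT} rests on seven auxiliary lemmas. To identify the corner,
it builds a multiplier projection as the limit of an approximate unit, and then
reduces compressed words in the generators by induction on their length. A
separate induction shows that injectivity passes from a restricted
representation to the whole one. Kakariadis and Katsoulis
\cite[Theorem~3.10]{KK} later proved the statement about full corners for a much
wider family of tails. Their proof also constructs the projection as a limit and
reduces words, and it identifies the corner with $\OX$ by means of the
gauge-invariant uniqueness theorem.

In this paper we replace those arguments by one observation. To extend a
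representation from $X$ to $Y$, Muhly and Tomforde write down certain operator
matrices. We show in Lemma~\ref{normal-form} that \emph{every} coisometric
representation of $Y$ has this form. Thus $\OY$ is an algebra of matrices whose
entries lie in the subalgebra generated by $A$ and $X$. The projection is the
matrix unit $e_{00}$, the corner is the $(0,0)$ entry, and the statement about
injectivity says that a diagonal matrix vanishes only if its entries do. No
reduction of words, approximate unit, or gauge action is needed.

Several ingredients come from earlier work, although we prove them here.
Lemma~\ref{criterion} repackages \cite[Lemmas~4.5 and~4.7]{MT}. The matrices in
Lemma~\ref{extension} are those in the proof of \cite[Theorem~4.3(a)]{MT},
written over an arbitrary $C^*$-algebra; for graphs see \cite[Lemma~1.2]{BPRS}.
Identifying a chain of orthogonal subspaces by partial isometries is the
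familiar device of the Wold decomposition. Related descriptions in terms of the
stabilization are known for graphs with added heads; see
\cite[Theorem~4.2]{Tom} and \cite[\S5]{AGR}. What appears to be new is
Lemma~\ref{normal-form}, together with the proof of the theorem that it yields.

Section~\ref{prelim-sec} fixes notation, and Section~\ref{tails-sec} contains
the theorem and its complete proof. In Section~\ref{GIU-sec} we use the matrices
to recover the application to gauge-invariant uniqueness made in \cite{MT}. In
Section~\ref{conc-sec} we determine which matrices belong to $\OY$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{prelim-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our terminology is that of \cite{MT}. Ideals are closed and two-sided. Algebras
need not be unital or separable, modules need not be full, and homomorphisms may
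be degenerate.

\begin{definition}
A \emph{$C^*$-correspondence} over $A$ is a right Hilbert $A$-module $X$ with a
$*$-homomorphism $\phi : A \to \Li(X)$. The operators
$\Theta_{\xi,\eta} : \zeta \mapsto \xi \langle \eta, \zeta \rangle_A$ span a
dense subspace of the ideal $\K(X)$ of $\Li(X)$. We put
$$J(X) := \phi^{-1}(\K(X)), \qquad
J_X := \{ a \in J(X) : a \ker\phi = 0 \}.$$
\end{definition}

\begin{definition}
A \emph{representation} $(\pi,t)$ of $X$ in a $C^*$-algebra $C$ consists of a
$*$-homomorphism $\pi : A \to C$ and a linear map $t : X \to C$ with
$$t(\xi)^* t(\eta) = \pi(\langle \xi, \eta \rangle_A), \qquad
\pi(a) t(\xi) = t(\phi(a)\xi).$$
The first identity implies $t(\xi)\pi(a) = t(\xi a)$. We write $C^*(\pi,t)$ for
the $C^*$-algebra generated by $\pi(A)$ and $t(X)$. There is a $*$-homomorphism
$\pi^{(1)} : \K(X) \to C$ with $\pi^{(1)}(\Theta_{\xi,\eta}) = t(\xi)t(\eta)^*$
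\cite[Lemma~2.2]{KPW}. For an ideal $K \subseteq J(X)$, we call $(\pi,t)$
\emph{$K$-coisometric} if $\pi^{(1)}(\phi(a)) = \pi(a)$ for all $a \in K$.
\end{definition}

\begin{definition}
The algebra $\OX$ is generated by a universal $J_X$-coisometric representation
$(\pi_X,t_X)$ \cite[Proposition~1.3]{FMR}. That is, each $J_X$-coisometric
representation $(\pi,t)$ gives a surjective $*$-homomorphism
$\rho_{(\pi,t)} : \OX \to C^*(\pi,t)$ carrying $(\pi_X,t_X)$ to $(\pi,t)$.
\end{definition}

Let $\ell^2$ have orthonormal basis $\delta_0, \delta_1, \ldots$, and let $\Ko$
be the algebra of compact operators on $\ell^2$, with matrix units $e_{mn}$ for
$m,n \geq 0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Viewing Tails as Matrices} \label{tails-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The case of graphs shows what to expect. Attach a tail
$v_0 \to v_1 \to v_2 \to \cdots$ to a sink $v_0$. The partial isometry $s_n$ of
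the $n$th new edge satisfies $s_n^*s_n = p_{v_n}$ and
$s_ns_n^* = p_{v_{n-1}}$, so it behaves like $p_{v_0} \otimes e_{n-1,n}$. We
shall find such partial isometries for every correspondence.

\begin{definition}[{\cite[Definition~4.1]{MT}}] \label{tail-def}
Let $X$ be a $C^*$-correspondence over $A$, let $I := \ker\phi$, and let $T$ be
the $C^*$-algebra of null sequences in $I$. Put $B := A \oplus T$ and
$Y := X \oplus T$. We write their elements as $b = (b_0,b_1,\ldots)$ and
$y = (y_0,y_1,\ldots)$, where $b_0 \in A$, $y_0 \in X$, and the other entries
lie in $I$. The correspondence \emph{formed by adding the tail $T$ to $X$} is
the correspondence $Y$ over $B$ with operations
\begin{align*}
y b &:= (y_0b_0,\ y_1b_1,\ y_2b_2, \ldots), \\
\langle y, y' \rangle_B &:= (\langle y_0,y_0' \rangle_A,\ y_1^*y_1',\
y_2^*y_2', \ldots), \\
\phi_B(b) y &:= (\phi(b_0)y_0,\ b_0y_1,\ b_1y_2, \ldots).
\end{align*}
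\end{definition}

If $\phi_B(b) = 0$, then every $b_n$, including $b_0$, lies in $I$ and
annihilates $I$, so $b = 0$. Hence $\phi_B$ is injective and $J_Y = J(Y)$.

\begin{theorem}[{Muhly and Tomforde \cite[Theorem~4.3]{MT}}] \label{main}
Let $X$ be any $C^*$-correspondence over $A$, and let $Y$ be as in
Definition~\ref{tail-def}.
\begin{enumerate}
\item[(a)] Every $J_X$-coisometric representation $(\pi,t)$ of $X$ on a Hilbert
space $\Hi_X$ extends to a $J(Y)$-coisometric representation
$(\tilde\pi,\tilde t)$ of $Y$ on a Hilbert space $\Hi_X \oplus \Hi_T$, in the
sense that $\tilde\pi|_A = \pi \oplus 0$ and $\tilde t|_X = t \oplus 0$.
\item[(b)] Every $J(Y)$-coisometric representation $(\tilde\pi,\tilde t)$ of
$Y$ in a $C^*$-algebra restricts to a $J_X$-coisometric representation
$(\tilde\pi|_A,\tilde t|_X)$ of $X$, and $\tilde\pi$ is injective whenever
$\tilde\pi|_A$ is.
\item[(c)] Let $(\pi,t)$ be the restriction to $X$ of the universal
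representation $(\pi_Y,t_Y)$ in $\OY$. Then $\rho_{(\pi,t)}$ is an isomorphism
of $\OX$ onto $C^*(\pi,t)$, and $C^*(\pi,t)$ is a full corner of $\OY$. That is,
it equals $p\OY p$ for a projection $p \in \mathcal{M}(\OY)$ and lies in no
proper ideal of $\OY$.
\end{enumerate}
\end{theorem}

The proof takes three lemmas. Let $\epsilon_n(x)$ denote the sequence, in $B$ or
in $Y$, with $x$ in position $n$ and zeros elsewhere. Such sequences span dense
subspaces of $B$ and $Y$. For a representation $(\tilde\pi,\tilde t)$ of $Y$ put
$\pi_n := \tilde\pi \circ \epsilon_n$ and $t_n := \tilde t \circ \epsilon_n$.
Then $(\pi_0,t_0) = (\tilde\pi|_A,\tilde t|_X)$ is a representation of $X$, and
the $\pi_n$ have mutually orthogonal ranges. For $n \geq 1$, $f,g \in I$, and
$\xi \in X$, Definition~\ref{tail-def} gives
\begin{gather}
t_n(f)^*t_n(g) = \pi_n(f^*g), \qquad \pi_{n-1}(f)t_n(g) = t_n(fg),
\label{tail-rel} \\
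\pi_n(f)t_0(\xi) = 0 = t_0(\xi)\pi_n(f). \label{orth-rel}
\end{gather}

\begin{lemma} \label{criterion}
A representation $(\tilde\pi,\tilde t)$ of $Y$ is $J(Y)$-coisometric if and only
if $(\pi_0,t_0)$ is $J_X$-coisometric and
\begin{equation} \label{CK-rel}
t_n(f)t_n(g)^* = \pi_{n-1}(fg^*) \qquad
\text{for all $n \geq 1$ and $f,g \in I$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $\Theta_{y,y'} = \Theta_{y_0,y_0'} \oplus (y_n (y_n')^*)_{n \geq 1}$, we
have $\K(Y) = \K(X) \oplus T$, where $T$ acts on itself by left multiplication.
Also $\tilde\pi^{(1)}(k \oplus 0) = \pi_0^{(1)}(k)$ for $k \in \K(X)$, as one
sees by taking $k = \Theta_{\xi,\eta}$. For $a \in J_X$, $f,g \in I$, and
$n \geq 1$,
$$\phi_B(\epsilon_0(a)) = \phi(a) \oplus 0, \qquad
\phi_B(\epsilon_{n-1}(fg^*)) = \Theta_{\epsilon_n(f),\epsilon_n(g)}.$$
So $\epsilon_0(a)$ and $\epsilon_{n-1}(fg^*)$ lie in $J(Y)$, and the two
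conditions in the lemma say exactly that $\tilde\pi^{(1)} \circ \phi_B$ and
$\tilde\pi$ agree on these elements. It remains to see that they span a dense
subspace of $J(Y)$, and for this it suffices that $b_0 \in J_X + I$ whenever
$b \in J(Y)$. Write $\phi_B(b) = k \oplus (c_1,c_2,\ldots) \in \K(X) \oplus T$.
Then $\phi(b_0-c_1) = k$ and $(b_0-c_1)I = 0$, so $b_0 - c_1 \in J_X$.
\end{proof}

Given a representation $(\pi,t)$ of $X$ in a $C^*$-algebra $D$, define elements
of $D \otimes \Ko$ by
\begin{equation} \label{matrices}
\begin{aligned}
\pi^\infty(b) &:= \sum_{n \geq 0} \pi(b_n) \otimes e_{nn}, \\
t^\infty(y) &:= t(y_0) \otimes e_{00} + \sum_{n \geq 1} \pi(y_n) \otimes
e_{n-1,n}.
\end{aligned}
\end{equation}
Each sum converges in norm, because its terms lie along one diagonal and tend to
zero.

\begin{lemma} \label{extension}
If $(\pi,t)$ is a $J_X$-coisometric representation of $X$, then
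$(\pi^\infty,t^\infty)$ is a $J(Y)$-coisometric representation of $Y$.
\end{lemma}

\begin{proof}
Multiplying matrices shows that $\pi^\infty$ is a $*$-homomorphism, that
$\pi^\infty(b)t^\infty(y) = t^\infty(\phi_B(b)y)$, and that
$$t^\infty(y)^*t^\infty(y') = \pi^\infty(\langle y,y' \rangle_B)
+ t(y_0)^*\pi(y_1') \otimes e_{01} + \pi(y_1)^*t(y_0') \otimes e_{10}.$$
The last two terms vanish since $\pi(I)t(X) = t(\phi(I)X) = 0$. So
$(\pi^\infty,t^\infty)$ is a representation. Its restriction
$(\pi \otimes e_{00}, t \otimes e_{00})$ is $J_X$-coisometric, and
\eqref{CK-rel} holds because $e_{n-1,n}e_{n,n-1} = e_{n-1,n-1}$. Now apply
Lemma~\ref{criterion}.
\end{proof}

The key point is the converse.

\begin{lemma} \label{normal-form}
Let $(\tilde\pi,\tilde t)$ be a $J(Y)$-coisometric representation of $Y$, and
let $(\pi,t)$ be its restriction to $X$. Then there is an injective
$*$-homomorphism
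$$\Psi : C^*(\tilde\pi,\tilde t) \to C^*(\pi,t) \otimes \Ko
\qquad \text{with} \qquad \Psi \circ \tilde\pi = \pi^\infty, \quad
\Psi \circ \tilde t = t^\infty.$$
\end{lemma}

\begin{proof}
Represent $C^*(\tilde\pi,\tilde t)$ faithfully on a Hilbert space $\Hi$. For
$n \geq 0$ let $\Hi_n$ be the closed span of $\pi_n(I)\Hi$. These subspaces are
mutually orthogonal, so we may write
$$\Hi = \Hi_X \oplus \Hi_1 \oplus \Hi_2 \oplus \cdots
\qquad \text{with } \Hi_0 \subseteq \Hi_X.$$
For $n \geq 1$, the assignment $\pi_n(f)h \mapsto t_n(f)h$ preserves inner
products by \eqref{tail-rel}, so it defines a partial isometry $u_n$ with
initial space $\Hi_n$. Its final space is $\Hi_{n-1}$, because \eqref{CK-rel}
with $g = f$ shows that the ranges of $t_n(f)$ and $\pi_{n-1}(f)$ have the same
closure. Moreover
\begin{equation} \label{intertwine}
t_n(f) = u_n\pi_n(f) = \pi_{n-1}(f)u_n \qquad \text{for $f \in I$,}
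\end{equation}
since the last two operators vanish on $\Hi_n^\perp$ and, by \eqref{tail-rel},
send $\pi_n(g)h$ to $t_n(fg)h$.

Let $w_0$ be the projection onto $\Hi_X$. For $n \geq 1$ let
$w_n := w_{n-1}u_n = u_1 \cdots u_n$, a partial isometry from $\Hi_n$ onto
$\Hi_0$. The initial spaces of $w_0, w_1, \ldots$ are the summands of $\Hi$
above, so
$$V : \Hi \to \Hi \otimes \ell^2, \qquad
Vh := \sum_{n \geq 0} w_nh \otimes \delta_n,$$
is an isometry. Hence $\Psi(x) := VxV^*$ is an injective $*$-homomorphism, and
the $(i,j)$ entry of $\Psi(x)$ is $w_ixw_j^*$.

If $x$ is $\pi(a)$ or $t(\xi)$, then $x$ and $x^*$ vanish on $\Hi_n$ for all
$n \geq 1$, by the orthogonality of the $\pi_n$ and \eqref{orth-rel}. So
$\Psi(x) = x \otimes e_{00}$. For $n \geq 1$, the operators $\pi_n(f)$ and
$t_n(f)$ vanish on $\Hi_n^\perp$ and have ranges in $\Hi_n$ and $\Hi_{n-1}$
respectively. So their matrices vanish outside the positions $(n,n)$ and
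$(n-1,n)$ respectively, and by \eqref{intertwine} the entries there are
$$w_{n-1}t_n(f)w_n^* = w_n\pi_n(f)w_n^* = \pi(f)w_nw_n^* = \pi(f).$$
Thus $\Psi \circ \tilde\pi = \pi^\infty$ and $\Psi \circ \tilde t = t^\infty$.
In particular $\Psi$ takes values in $C^*(\pi,t) \otimes \Ko$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Lemma~\ref{extension} we may take $(\pi^\infty,t^\infty)$, acting on
$\Hi_X \otimes \ell^2 = \Hi_X \oplus \Hi_T$, where
$\Hi_T := \bigoplus_{n \geq 1} \Hi_X \otimes \delta_n$.

\smallskip
\noindent (b) The restriction $(\pi,t)$ is $J_X$-coisometric by
Lemma~\ref{criterion}. If $\pi$ is injective, then so is the diagonal map
$\pi^\infty$. Since $\pi^\infty = \Psi \circ \tilde\pi$ by
Lemma~\ref{normal-form}, so is $\tilde\pi$.

\smallskip
\noindent (c) Put $D := C^*(\pi,t)$. By (b) we have the surjection
$\rho_{(\pi,t)} : \OX \to D$. By Lemma~\ref{extension}, the representation
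$(\pi_X^\infty,t_X^\infty)$ induces a $*$-homomorphism
$\Phi : \OY \to \OX \otimes \Ko$. The identity
$\Phi(\rho_{(\pi,t)}(x)) = x \otimes e_{00}$ holds on generators, hence on all
of $\OX$. So $\rho_{(\pi,t)}$ is injective.

Use Lemma~\ref{normal-form} to regard $\OY$ as a subalgebra of $D \otimes \Ko$.
Its subalgebra $D$ then becomes $D \otimes e_{00}$. Let $p := 1 \otimes e_{00}$.
The algebra $\OY$ is generated by matrices with a single entry, and multiplying
such a matrix by $p$ on either side fixes it or gives zero. So $p$ defines a
projection in $\mathcal{M}(\OY)$, and
$$D \otimes e_{00} \subseteq p\OY p \subseteq p(D \otimes \Ko)p
= D \otimes e_{00}.$$

Finally, an ideal containing $\pi_{n-1}(I)$ contains $t_n(I)$, and therefore
$\pi_n(I)$, by \eqref{tail-rel}. So an ideal containing $D$ contains every
generator of $\OY$, and the corner is full.
\end{proof}

\begin{corollary} \label{embedding}
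The representation $(\pi_X^\infty,t_X^\infty)$ induces an embedding
$\Phi : \OY \to \OX \otimes \Ko$ whose range contains $\OX \otimes e_{00}$.
\end{corollary}

\begin{proof}
In the proof of (c) we saw that the range contains $\OX \otimes e_{00}$. The map
$(\rho_{(\pi,t)} \otimes \id) \circ \Phi$ agrees on generators with the
injective map $\Psi$, so $\Phi$ is injective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge-Invariant Uniqueness} \label{GIU-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The gauge action $\gamma$ of $\T$ on $\OX$ is determined by
$\gamma_z \circ \pi_X = \pi_X$ and $\gamma_z \circ t_X = zt_X$. For injective
$\phi$, the following theorem is due to Fowler, Muhly, and Raeburn
\cite[Theorem~4.1]{FMR}. The general case was proved directly by Katsura
\cite[Theorem~6.4]{Kat}, and Kakariadis \cite{Kak} has given a short direct
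proof. Muhly and Tomforde \cite[Theorem~5.1]{MT} deduced it from the injective
case by adding a tail. In the matrix picture their deduction amounts to
tensoring with $\Ko$.

\begin{theorem} \label{GIU}
Let $\rho : \OX \to C$ be a $*$-homomorphism that is injective on $\pi_X(A)$.
Suppose that $\rho(\OX)$ carries a strongly continuous action $\beta$ of $\T$
with $\beta_z \circ \rho = \rho \circ \gamma_z$ for all $z$. Then $\rho$ is
injective.
\end{theorem}

\begin{proof}[Proof, given the case of injective $\phi$]
Regard $\OY$ as a subalgebra of $\OX \otimes \Ko$ by Corollary~\ref{embedding},
and let $\sigma$ be the restriction of $\rho \otimes \id$ to $\OY$. It is
injective on $\pi_Y(B)$, which consists of diagonal matrices over $\pi_X(A)$.
Define unitaries on $\ell^2$ by $W_z\delta_n := z^{-n}\delta_n$. Then $\Ad W_z$
fixes $e_{nn}$ and multiplies $e_{n-1,n}$ by $z$, so by \eqref{matrices} the
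action $\gamma_z \otimes \Ad W_z$ restricts to the gauge action of $\OY$. The
map $\sigma$ intertwines it with the strongly continuous action
$\beta_z \otimes \Ad W_z$, which therefore leaves $\sigma(\OY)$ invariant. Since
$\phi_B$ is injective, $\sigma$ is injective. Restricting to
$\OX \otimes e_{00}$ shows that $\rho$ is injective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks} \label{conc-sec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{main} describes one corner of $\OY$, but the matrices describe all
of it. With $N := \pi_X(I)$, the range of $\Phi$ is the closed span of the
finitely supported matrices in
$$\begin{pmatrix}
\OX & \OX N & \OX N & \cdots \\
N\OX & N & N & \cdots \\
N\OX & N & N & \cdots \\
\vdots & \vdots & \vdots & \ddots
\end{pmatrix}.$$
Indeed, the elements
$t_X(\xi_1) \cdots t_X(\xi_k)\pi_X(a)t_X(\eta_l)^* \cdots t_X(\eta_1)^*$ with
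$k,l \geq 0$ span a dense subspace of $\OX$, and $Nt_X(X) = 0$, so
$N\OX N \subseteq N$. The closed span above is therefore a $C^*$-algebra, and it
contains the matrices $\pi_X^\infty(b)$ and $t_X^\infty(y)$. Conversely, it is
generated by $\OX \otimes e_{00}$ and the elements
$\pi_X(f_1 \cdots f_n) \otimes e_{0n} = \Phi(t_1(f_1) \cdots t_n(f_n))$ with
$f_i \in I$, all of which lie in the range of $\Phi$.

The proof of Lemma~\ref{normal-form} uses the fact that each step of the tail is
the standard module $I$. We have not treated the more general tails of
\cite{KK}.

\end{document}
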